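\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Nplus}{{\mathbb N^*}}
\newcommand{\0}{{\tt 0}}
\newcommand{\1}{{\tt 1}}
\newcommand{\Sym}{\Sigma^1}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Positive measure of admissible kneading sequences]
{A short proof that admissible kneading sequences have positive
Bernoulli measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kneading sequences are binary sequences that record the combinatorics of
quadratic polynomials. Bruin and Schleicher characterized the complex
admissible ones and proved that they form a set of positive Bernoulli
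measure. We give a short proof of the latter theorem: every non-admissible
sequence begins with a repetition of a special form, and the total measure
of these repetitions is a sum of geometric series. The proof treats all
$(p,1-p)$-product measures at once and gives an explicit lower bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the dynamics of a polynomial $z\mapsto z^2+c$ can be read off from
a sequence of two symbols. For real $c$, one notes on which side of the
critical point each point of the critical orbit lies; this is the
\emph{kneading sequence}, and the sequences obtained in this way were
determined by Milnor and Thurston \cite{MT}. For complex $c$, the two
sides are separated by the dynamic rays at angles $\vartheta/2$ and
$(\vartheta+1)/2$, where $\vartheta$ is the angle of a ray landing at the
critical value. The side of the critical value is labelled $\1$ and the
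other one $\0$.

Lau and Schleicher \cite{LS} asked which sequences arise in the complex
setting; see also \cite{S}. Bruin and Schleicher \cite[Theorem~4.2]{BS1}
identified the obstruction, a so-called evil periodic branch point in the
abstract Hubbard tree, and expressed its absence as a combinatorial
\emph{admissibility condition} (Definition~\ref{DefAdmiss} below). In
\cite{BS2} they showed that the set $E\subset\{\0,\1\}^\Nplus$ of sequences
satisfying this condition has positive $(\frac12,\frac12)$-product measure,
and they remarked that other product measures can be handled similarly.
The result is also included in the draft monograph \cite{BKS}.

The purpose of this note is a simpler proof. For $0<p<1$, let $\mu_p$ be
the product measure on $\{\0,\1\}^\Nplus$ that gives weight $p$ to the
symbol $\1$ and weight $q=1-p$ to the symbol $\0$. Let $C_N$ be the set of
sequences whose first $N$ entries are $\1$.

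\begin{theo}[Admissible Sequences Have Positive Measure]\label{ThmMain}
We have $\mu_p(E)>0$ for every $p\in(0,1)$. More precisely, for all
$N\ge1$,
\[
\frac{\mu_p(E\cap C_N)}{\mu_p(C_N)}\;\ge\;1-\frac{p^{N-2}}{2q}\,.
\]
In particular, $\mu_{1/2}(E)\ge 1/16$.
\end{theo}

We take two ideas from steps (1) and (3) of the proof in \cite{BS2}:
admissibility follows when orbits of the function $\rho$ (defined below)
merge early enough, and blocks of zeroes can serve as \emph{barriers} at
which they merge. In that proof, barriers are constructed on each of
infinitely many scales. This requires an induction over the scales, a bound
on the number of orbits passing a given position, a procedure for steering
all of them into one block of zeroes, and an estimate of the measure lost
at each scale.

None of these steps is needed here. The first occurrence of a block of
zeroes of any given length is automatically a barrier. It follows that a
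sequence can be non-admissible only if its initial word up to such a block
is repeated before a longer block has occurred (Lemma~\ref{LemRepeat}).
A single union bound then proves the theorem. The argument uses only the
definitions in Section~\ref{sec:def}.

\section{Basic definitions and notation}\label{sec:def}

Let $\Nplus=\{1,2,3,\dots\}$, and let $\Sym$ be the set of sequences
$\nu=\nu_1\nu_2\dots\in\{\0,\1\}^\Nplus$ with $\nu_1=\1$. (The countably
many kneading sequences that contain the extra symbol $\star$ lie outside
$\{\0,\1\}^\Nplus$ and play no role.) The following two definitions are
those of \cite{BS1,BS2}.

\begin{defi}[$\rho$-Function and Internal Address]\label{DefRho}
Given $\nu\in\Sym$ and $k\in\Nplus$, put
\[
\rho(k)=\inf\{s>k:\nu_s\ne\nu_{s-k}\}\in\Nplus\cup\{\infty\}.
\]
The \emph{orbit} $\orb(k)$ consists of the increasing integers
$k,\rho(k),\rho(\rho(k)),\dots$; it terminates if $\rho$ takes the value
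$\infty$. The orbit $\orb(1)$ is the \emph{internal address} of $\nu$.
\end{defi}

Thus $\rho(1)$ is the position of the first $\0$ in $\nu$, and for
$j\ge 1$,
\begin{equation}\label{EqRho}
\rho(k)>k+j\quad\Longleftrightarrow\quad
\nu_{k+1}\dots\nu_{k+j}=\nu_1\dots\nu_j\,.
\end{equation}

\begin{defi}[Admissibility]\label{DefAdmiss}
We say that $\nu\in\Sym$ \emph{fails the admissibility condition for period
$m\ge1$} if all of the following are true:
\begin{enumerate}
\item[(a)] $m\notin\orb(1)$;
\item[(b)] $\rho(s)\le m$ for every divisor $s<m$ of $m$;
\item[(c)] $\rho(m)$ is finite, and $m\in\orb(r)$ for the number
$r\in\{1,\dots,m\}$ with $r\equiv\rho(m)\pmod m$.
\end{enumerate}
If there is no such $m$, then $\nu$ is \emph{admissible}. The set of
admissible sequences is denoted by $E$.
\end{defi}

A failure for period $m$ is determined by the first $\rho(m)$ entries of
$\nu$, so $E$ is closed and hence measurable.

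We write $\0^\ell$ and $\1^\ell$ for blocks of $\ell$ equal symbols. For
$\ell\ge1$, let $Y_\ell$ be the set of finite concatenations of the words
\[
\1,\quad \1\0,\quad \1\0^2,\quad\dots,\quad \1\0^\ell,
\]
including the empty word. Cutting a word in front of each $\1$ shows that
a non-empty word belongs to $Y_\ell$ if and only if it starts with $\1$
and does not contain $\0^{\ell+1}$. This also shows that the decomposition
is unique.

\section{The measure of the admissible sequences}\label{sec:measure}

\begin{lemma}[Non-Admissibility Forces a Repetition]\label{LemRepeat}
Every $\nu\in\Sym\sm E$ begins with a word
\[
x\0^\ell\;y\;x\0^\ell ,
\]
where $x$ is a finite word, $\ell\ge1$ and $y\in Y_\ell$.
\end{lemma}

\begin{proof}
Suppose that $\nu$ fails the admissibility condition for period $m$. Then
$m>1$ by (a), so $\rho(1)\le m$ by (b); that is, $\nu_1\dots\nu_m$ contains
a $\0$. Let $\0^\ell$ be the longest block of zeroes in $\nu_1\dots\nu_m$,
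and let $\nu_1\dots\nu_t=x\0^\ell$ be the shortest initial word of $\nu$
that ends in $\0^\ell$. Then $t\le m$, and maximality of $\ell$ gives
\[
\nu_1\dots\nu_m=x\0^\ell y\qquad\text{with }y\in Y_\ell .
\]

We claim that $t\in\orb(k)$ for all $k\le t$. Otherwise some orbit jumps
over $t$, so there is a $k\ge 1$ with $k<t<\rho(k)$. By \eqref{EqRho}, the
word $\nu_1\dots\nu_{t-k}$ is then a final part of $x\0^\ell$. Since it
starts with $\1$, it includes the whole final block $\0^\ell$. This
contradicts the minimality of $t$.

Now let $r$ be as in (c). If $r\le t$, then $\orb(r)$ and $\orb(1)$ both
pass through $t$ and agree from there on. This is impossible because
$m\ge t$ lies in the first orbit by (c), but not in the second by (a).
Hence $r>t$, and $\rho(m)\ge m+r>m+t$. By \eqref{EqRho}, the word
$\nu_1\dots\nu_m$ is followed in $\nu$ by $\nu_1\dots\nu_t=x\0^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
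For a finite word $w$, let $\mu_p(w)$ be the measure of the set of
sequences that begin with $w$, so that $\mu_p(ww')=\mu_p(w)\mu_p(w')$.
Let $X_N$ be the set of finite words that begin with $\1^N$. Then
\[
\sum_{x\in X_N}\mu_p(x)^2=p^{2N}\sum_{j\ge0}(p^2+q^2)^j=\frac{p^{2N}}{2pq}
\]
and
\[
\sum_{y\in Y_\ell}\mu_p(y)=\sum_{j\ge0}(p+pq+\dots+pq^\ell)^j
=\sum_{j\ge0}(1-q^{\ell+1})^j=\frac1{q^{\ell+1}}\,.
\]
If $\nu\in C_N\sm E$, then the word $x$ in Lemma~\ref{LemRepeat} belongs to
$X_N$, because it is followed by a $\0$. Therefore
\[
\mu_p(C_N\sm E)
\le\sum_{x\in X_N}\sum_{\ell\ge1}\sum_{y\in Y_\ell}
\mu_p(x)^2\,q^{2\ell}\,\mu_p(y)
=\frac{p^{2N}}{2pq}\sum_{\ell\ge1}q^{\ell-1}
=\frac{p^{2N-2}}{2q}\,.
\]
Dividing by $\mu_p(C_N)=p^N$ gives the stated inequality, whose right hand
side is positive for large $N$. For $p=\frac12$ and $N=3$ it yields
$\mu_{1/2}(E)\ge\frac12\,\mu_{1/2}(C_3)=\frac1{16}$.
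\end{proof}

\begin{remark}
In \cite{BS2} the measure is normalized to give $\Sym$ mass one. In that
normalization our bound reads $1/8$, while the computations reported there
suggest a true value near $0.8$.
\end{remark}

We close with some examples. The four shortest minimal non-admissible
words, listed in \cite{BS2}, display the repetition of
Lemma~\ref{LemRepeat} as follows:
\[
\underline{\1\0}\,\1\,\underline{\1\0}\,\0,\qquad
\underline{\1\0\0}\,\1\,\underline{\1\0\0}\,\0,\qquad
\underline{\1\1\0}\,\1\,\underline{\1\1\0}\,\0,\qquad
\underline{\1\0}\,\1\1\1\,\underline{\1\0}\,\0 .
\]
The two copies of $x\0^\ell$ are underlined, and the periods are
$m=3,4,4,5$. The converse of the lemma is false: the admissible sequence
$\1\0\1\0\1\0\dots$ also begins with such a repetition, with $y$ empty.

\end{document}
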